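\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thmmain}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\title{Dehn surgery on geodesic links in hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple closed geodesic, geodesic link, Dehn surgery, hyperbolic 3--manifold}

\begin{document}

\begin{abstract}
Almost every closed geodesic in a finite volume hyperbolic 3--manifold is known to be simple, but little is known about the knots and links which these geodesics form. We show that they are universal for Dehn surgery: every closed orientable 3--manifold is obtained by integer surgery on a link of closed geodesics in any given closed orientable hyperbolic 3--manifold $M$. The number of components needed exceeds the number needed for arbitrary links by at most a constant depending on $M$. There is a version for cusped manifolds, and it follows that every finite volume orientable hyperbolic 3--manifold becomes a link complement in $S^3$ after drilling out suitable closed geodesics.
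\end{abstract}

\maketitle

\section{Introduction}

A \emph{geodesic link} in a hyperbolic 3--manifold is a finite union of pairwise disjoint simple closed geodesics, and its components are \emph{geodesic knots}. Their study goes back to Kojima~\cite{koj} and Sakai~\cite{sak}, who showed that removing them leaves a manifold which is again hyperbolic.

The existence of geodesic knots is now well understood. Adams, Hass and Scott~\cite{ahs} found one in every finite volume orientable hyperbolic 3--manifold, and Chinburg and Reid~\cite{cr} gave closed examples in which every closed geodesic is simple. Kuhlmann found infinitely many in every cusped manifold~\cite{k1} and in many closed ones~\cite{k2}. Recently Luo and Markovi\'c~\cite{lm} for closed manifolds, and Han and Yang~\cite{hy} for all manifolds of finite volume, proved that almost every closed geodesic is simple.

Much less is known about how these geodesics are knotted. A free homotopy class contains at most one closed geodesic, so its knot type cannot be adjusted. Explicit descriptions exist for families which spiral into a cusp~\cite{mil,k1}, but the counting theorems say nothing about isotopy classes. A basic test of how rich a family of links is comes from the theorem of Lickorish~\cite{lic} and Wallace~\cite{wal}, by which any two closed orientable 3--manifolds differ by surgery on a link. This leads to the following problem.

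\begin{que}\label{quemain}
Which 3--manifolds can be obtained by Dehn surgery on a geodesic link in a given hyperbolic 3--manifold?
\end{que}

By work of Myers~\cite{my}, the link in the Lickorish--Wallace theorem can be taken to have hyperbolic complement, but this does not make it geodesic. The criteria of Thurston~\cite{thu} and Hodgson and Kerckhoff~\cite{hk} for the cores of a Dehn filling to be geodesics apply only when the cores are short, and a given manifold may have no short geodesics. We answer Question~\ref{quemain} completely. Throughout, \emph{surgery} means integer Dehn surgery.

\begin{thm}\label{thmmain}
Let $M$ be a finite volume orientable hyperbolic 3--manifold. Let $N$ be the interior of a compact connected orientable 3--manifold whose boundary consists of one torus for each cusp of $M$. Then $N$ is obtained by surgery on a geodesic link $L\subset M$.

Moreover, if $Z\subset M$ is a geodesic link and $Z'\subset N$ is any link with the same number of components, then $L$ can be chosen disjoint from $Z$ so that the surgery turns $(M,Z)$ into $(N,Z')$.
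\end{thm}

Taking $N$ to be $S^3$, or the complement of an unlink, gives the following.

\begin{cor}
Every finite volume orientable hyperbolic 3--manifold contains a geodesic link whose complement is a link complement in $S^3$. This link can be chosen to contain any given geodesic link. Every closed orientable hyperbolic 3--manifold is obtained by surgery on a link in $S^3$ in such a way that the cores of the surgery are geodesics.
\end{cor}

Insisting on geodesics also costs few extra components. Let $s(M,N)$ be the least number of components of a link in $M$ with a surgery giving $N$, and let $s_{\rm geo}(M,N)$ be the least number for a geodesic link.

\begin{thm}\label{thmnumber}
For every closed orientable hyperbolic 3--manifold $M$ there is a constant $c(M)$ such that
\[ s(M,N)\le s_{\rm geo}(M,N)\le s(M,N)+c(M) \]
for all closed connected orientable 3--manifolds $N$.
\end{thm}

A closed geodesic can be prescribed along a few segments, but it must then travel a long way in order to close up, and we have no control over how it is knotted on the way. The idea is to let one geodesic $B$ do all of this travelling, and then to cancel it. The other geodesics consist of short arcs, which we control, and long arcs, which run round $B$ in a thin tube. After surgery on $B$ the long arcs can be pulled across meridian discs of the new solid torus. One curve is arranged to become a meridian of $B$, so that surgery on it undoes the surgery on $B$. The others become polygons whose sides lie on complete geodesics. These polygons can turn only near infinity, so to follow an arbitrary path we use a chain of thin ones, clasped at the corners of the path.

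The division of a geodesic into long and short arcs is modelled on Kuhlmann's~\cite{k1}, with a tube in place of a cusp. Building closed geodesics from prescribed frames by exponential mixing is the method of Kahn and Markovi\'c~\cite{km}. Lemma~\ref{lemapart} extends an estimate of Luo and Markovi\'c~\cite{lm} from one geodesic to pairs of segments, and to cusped manifolds. The moves on surgery diagrams are standard; see~\cite[Chapter 5]{gs}.

\section{Ideal polygons}\label{secpolygons}

Write $M=\Gamma\backslash\HH^3$, where $\Gamma<G=\PSL_2(\C)$. We identify $G$ with the bundle of oriented frames of $\HH^3$, write $\mu$ for Haar measure, and write $\phi_t$ for the frame flow. A frame determines upper half-space coordinates in which it is based at height $1$ on the axis $(0,\infty)$, with its first vector pointing up the axis and its second in the positive real direction.

\begin{defn}
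Let $a\in\Gamma$ and $m\ge2$. An \emph{ideal polygon} of type $a$ and size $m$ consists of points $\xi_i,\eta_i\in\partial\HH^3$, for $i\in\Z$, such that
\[ \xi_{i+m}=a\xi_i,\qquad \eta_{i+m}=a\eta_i,\qquad \xi_i\ne\eta_i,\qquad \xi_{i-1},\eta_{i+1}\notin\{\xi_i,\eta_i\}. \]
Its \emph{sides} are the geodesics $\beta_i=(\xi_i,\eta_i)$ and $\kappa_i=(\xi_i,\eta_{i+1})$. It is \emph{$\theta$--flat} if, for each $i$, in coordinates with $\beta_i=(0,\infty)$, the arguments of $\xi_{i-1}$ and $\eta_{i+1}$ differ by less than $\theta$.
\end{defn}

The polygons of a given type and size form an open subset of $(S^2)^{2m}$, which carries Lebesgue measure. At each vertex a $\kappa$--side and a $\beta$--side are asymptotic and form a \emph{spike}. For small $\rho>0$, cut off each spike along its \emph{cross-bar}, the perpendicular of length $\rho$ from the $\kappa$--side to the $\beta$--side. The truncated polygon projects to a closed curve in $M$.

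A \emph{system} $\omega$ is a finite list of ideal polygons. We write $P_\omega(\rho)\subset M$ for the union of their truncations, which need not be embedded. Put
\[ q=2+(\text{the sum of the sizes of the polygons}), \]
and call $\omega$ \emph{flat} if all its polygons are $1/q$--flat. The following result, proved in Section~\ref{seclink}, turns polygons into closed geodesics.

\begin{prop}\label{propreal}
Let $W\subset M$ be a smooth link, and let $\Omega$ be a set of positive measure of flat systems of $n\ge0$ polygons with given types and sizes. Then there are $\omega\in\Omega$, an arbitrarily small $\rho>0$, and a geodesic link $B\cup K_0\cup\dots\cup K_n$ in $M-W$ with the following properties.
\begin{itemize}
\item[(i)] $P_\omega(\rho)$ is a link in $M-W$. Some surgery on $B\cup K_0$ gives $M$ again, by a diffeomorphism which is the identity near $W$ and carries $K_1\cup\dots\cup K_n$ to $P_\omega(\rho)$.
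\item[(ii)] The types of the polygons lie in the normal subgroup of $\Gamma$ generated by the components of the geodesic link.
\end{itemize}
\end{prop}

We will mostly use polygons of type $1$ which are very thin. Fix a frame and a small $\delta>0$. Give the point $(x,y)\in\C\times(0,\infty)$ the rescaled coordinates $z=x/(\delta y)$ and $t=\log y$. For $s,u\in\C$, the geodesic from $\delta s$ to $1/(\delta\bar u)$ converges as $\delta\to0$, smoothly on compact sets, to the curve
\begin{equation}\label{eqline}
z=se^{-t}+ue^{t}.
\end{equation}
The map $(z,t)\mapsto(z,e^t)/(2\cosh t)$ takes this curve to the straight segment from $(s,0)$ to $(u,1)$ in the slab $\C\times[0,1]$.

A \emph{pattern} is a finite collection of closed zigzags in the slab, with distinct vertices $(s_i,0)$ and $(u_i,1)$. Given a frame and $\delta$, each zigzag determines a polygon of type $1$ with $\xi_i=\delta s_i$ and $\eta_i=1/(\delta\bar u_i)$. Moving $\beta_i$ to $(0,\infty)$ shows that, as $\delta\to0$, the angle in the definition of flatness tends to
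\begin{equation}\label{eqflat}
\text{the angle between }\ s_{i-1}-s_i\ \text{ and }\ u_{i+1}-u_i .
\end{equation}

\section{Random segments stay apart}

Fix a base point $o\in\HH^3$ and a compact set $\mathcal K\subset G$. A \emph{unit segment} is a geodesic segment of length at most $1$.

\begin{lem}\label{lemapart}
There is a constant $C$ such that the following hold for $0<r\le1$, $R\ge1$ and unit segments $I,I'\subset\HH^3$.
\begin{itemize}
\item[(a)] If $Y\subset M$ is a curve of length at most $1$, then the set of $g\in\mathcal K$ for which $gI$ projects to within $r$ of $Y$ has measure at most $Cr$.
\item[(b)] If $I$ and $I'$ lie within $R$ of $o$, then the set of $g\in\mathcal K$ such that $d(\gamma gI,gI')\le r$ for some $\gamma\in\Gamma-\{1\}$ has measure at most $CR^2r$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\mathcal K$ maps to $\Gamma\backslash G$ with bounded multiplicity, so we may compute there. For fixed $p\in\HH^3$ the point $gp$ is then uniformly distributed in $M$. Choose points spaced $r$ apart along $I$. There are $O(1/r)$ of them, and the $2r$--neighbourhood of $Y$ has volume $O(r^2)$. This proves (a).

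For (b), let $M_R\subset M$ be the $R$--neighbourhood of the image of $\mathcal Ko$, and put $s=3r$. Fix $p\in I$ and $p'\in I'$, and let $D=d(p,p')\le2R$. We first show that
\begin{equation}\label{eqtwopoint}
\mu\{g\in\mathcal K: d(\gamma gp,gp')\le s\text{ for some }\gamma\ne1\}\le Cs^3R\Bigl(1+\frac1{D+s}\Bigr).
\end{equation}
Given $x=gp$, the point $gp'$ is uniformly distributed on the sphere of radius $D$ about $x$. The ball of radius $s$ about $\gamma x$ covers at most a fraction $Cs^2/\sinh^2(D+s)$ of this sphere. It meets the sphere only if $|d(x,\gamma x)-D|\le s$, which confines $\cosh d(x,\gamma x)$ to an interval of length $\Delta\le2s\sinh(D+s)$. We integrate the number of such $\gamma$ over $x\in M_R$. Each conjugacy class contributes a volume in the quotient of $\HH^3$ by its centraliser.

Suppose that $\gamma$ is loxodromic with complex length $\ell+i\theta$, and that its primitive root has length $\ell_0$. At distance $y$ from the axis,
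\[ \cosh d(x,\gamma x)=\cosh\ell+(\cosh\ell-\cos\theta)\sinh^2y, \]
and the tube of radius $y$ has volume $\pi\ell_0\sinh^2y$. So the class contributes at most $C\Delta\,\ell e^{-\ell}$, and only if $\ell\le D+s$. By the prime geodesic theorem~\cite{mar,gw}, there are $O(e^{2\ell}/\ell)$ classes of length at most $\ell$. The loxodromic classes therefore contribute $O(\Delta e^D)$.

Suppose that $\gamma$ is translation by $\lambda$ in one of the cusp lattices. At height $y$ we have $\cosh d(x,\gamma x)=1+|\lambda|^2/2y^2$, so the class contributes $O(\Delta/|\lambda|^2)$. Points over $M_R$ have $y\le Ce^R$, so only classes with $|\lambda|\le Ce^{2R}$ occur. The parabolic classes therefore contribute $O(\Delta R)$. Multiplying the total by the fraction above gives~\eqref{eqtwopoint}.

The injectivity radius on $M_R$ is at least $ce^{-R}$, so the left side of~\eqref{eqtwopoint} vanishes unless $D+s\ge ce^{-R}$. Now let $p$ and $p'$ run over points spaced $r$ apart on $I$ and $I'$. For each $p$ there are $O(1+v/r)$ points $p'$ with $D\le v$. Hence the sum of $1+1/(D+s)$ over the relevant $p'$ is $O(R/r)$. Summing over $p$ proves (b).
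\end{proof}

Call a random pair of frames \emph{$A$--uniform} if its law is at most $A$ times the law of $(g,gh)$, where $g$ is Haar distributed on a fixed compact set and $h$ is an independent random element of a fixed compact set. By conditioning on $h$, part (b) applies to segments attached to such a pair of frames, with the bound multiplied by $A$.

\section{A geodesic link which follows the polygons}\label{seclink}

In this section we prove Proposition~\ref{propreal}. After shrinking $\Omega$, we may assume that it lies in a small compact box of flat systems. Let $\eps>0$ be small and put $\rho=\eps^2/100$. All constants may depend on $\Omega$ and $W$, but not on $\eps$.

\subsection*{Stations and connectors}
Choose $\omega\in\Omega$ at random, using normalised Lebesgue measure, and call its polygons \emph{stations} $1,\dots,n$. Station $0$ is the thin quadrilateral with $\delta=\eps^2$ and pattern
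\[ s_1=u_1=0,\qquad s_2=1,\qquad u_2=e^{i/(2q)}, \]
placed at a frame chosen uniformly from a fixed ball in $G$. It is $1/q$--flat by~\eqref{eqflat}. Station $0$ also includes the geodesic $\beta_*$ through the point $(z,t)=(1/5,1)$ in the direction of imaginary $z$.

Up to translation by their types, the stations have $q$ $\beta$--sides. Number them from $1$ to $q$. On the $k$th side $\beta_i$ choose a frame, called a \emph{port}, which points along it towards $\eta_i$. By flatness we can arrange that, in the coordinates of this frame,
\begin{equation}\label{eqport}
\arg\xi_{i-1}\text{ and }\arg\eta_{i+1}\text{ lie within }2/q\text{ of }2\pi k/q.
\end{equation}
Choose a port on $\beta_*$ too, and a frame along each $\kappa$--side. In station $0$ these frames are rigidly attached to the frame of the station. In the other stations they are chosen independently, with bounded density among the frames along their sides. All of them lie in a fixed compact set.

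Arrange the $q+1$ ports in a cycle. Between each consecutive pair insert two auxiliary frames, chosen uniformly and independently from a fixed ball. Regard each auxiliary frame as a station with a single port. Every port now has bounded density with respect to Haar measure.

The frame flow is exponentially mixing~\cite{moo,klm}: correlations of smooth compactly supported functions on $\Gamma\backslash G$ converge at an exponential rate, with error bounded in terms of a fixed Sobolev norm. Apply this to bump functions on balls of radius $\eps^{20}$. We find a constant $A\ge30$ such that, with $T=A\log(1/\eps)$, any two ports $f,f'$ satisfy
\begin{equation}\label{eqmix}
\mu\{x\in\Gamma\backslash G: d(x,f)<\eps^{20},\ d(x\phi_T,f')<\eps^{20}\}\ge c\,\eps^{240}.
\end{equation}
For each consecutive pair of ports, choose $x$ uniformly from this set, independently of the other pairs. The geodesic segment of length $T$ starting at $x$ is a \emph{connector}.

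A \emph{strand} is either a connector or the segment of length $8\log(1/\eps)$ on a $\kappa$--side, centred at its frame. Two lifts of strands to $\HH^3$ are \emph{related} if, after translating both by one element of $\Gamma$, they are
\begin{itemize}
\item the two connectors at one port, or
\item a segment on a $\kappa$--side and a connector at the port of a $\beta$--side asymptotic to it, or
\item any two of the connectors and $\kappa$--segments at station $0$.
\end{itemize}

\begin{lem}\label{lemrelated}
With probability tending to $1$ as $\eps\to0$, no strand comes within $\eps$ of $W$, and any two distinct lifts of strands which come within $\eps$ of each other are related.
\end{lem}

\begin{proof}
The joint law of the stations is bounded by a constant times a law in which they are independent, with the vertices of stations $1,\dots,n$ independent and Lebesgue distributed. We use this larger law.

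By~\eqref{eqmix}, the density of a connector given its two ports is $O(\eps^{-240})$. A ball of radius $\eps^{20}$ has measure $O(\eps^{120})$. So if we integrate over the station at one end of the connector, what remains is at most a constant times the uniform distribution on the $\eps^{20}$--ball about the port at the other end.

Consider one or two strands. The ends of a connector lie at different stations, and two connectors share at most one station. So each connector under consideration has an end at a station which the other strand does not involve, and we integrate over that station. We are left with segments of length at most $T$, issuing from independent small perturbations of frames $f$ and $f'$ of the stations.

Suppose that $f$ and $f'$ belong to different stations, or to sides of one of the polygons $1,\dots,n$ which have no vertex in common, even after translation by the type. Then their law is bounded by a multiple of $\mu\times\mu$, and Lemma~\ref{lemapart}(a) applies. It also applies to a strand and $W$.

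In the remaining cases the strands have equal or related lifts, and for these lifts the pair of frames is $C$--uniform. This is clear for a single frame and for station $0$. For two sides with a common vertex, it holds because $G$ acts simply transitively on triples of distinct points of $S^2$. Lemma~\ref{lemapart}(b), with $R=O(T)$, then deals with all other lifts.

There are $O(T^2)$ pairs of unit segments to consider. So the probability of failure is $O(T^4\eps)$, which tends to $0$.
\end{proof}

Fix an outcome for which the conclusion of Lemma~\ref{lemrelated} holds.

\subsection*{The geodesics}
The connectors form a cycle in which the frames match up to $O(\eps^{20})$. By the closing lemma for the frame flow (compare~\cite[Section 4]{km}), a closed geodesic $B$ follows them at distance $O(\eps^{20})$. Moreover, a parallel frame along $B$ passes within $O(\eps^{20})$ of every port and returns rotated by $O(\eps^{20})$.

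Consider one of the polygons $0,\dots,n$, of type $a$ and size $m$. Let $B_i$ be the lift of $B$ which follows $\beta_i$. Let $b_i\in\Gamma$ translate along $B_i$ by one circuit of $B$, so that $b_{i+m}=ab_ia^{-1}$. Put
\begin{equation}\label{eqk}
k_i=b_{i+1}b_{i+2}\cdots b_{i+m}\,a.
\end{equation}
Then $k_{i-1}=b_ik_ib_i^{-1}$, so these elements determine one conjugacy class.

The element $b_i$ has translation length at least $T$. It therefore maps all points at a definite distance from $\xi_i$ to within $O(\eps^{20})$ of $\eta_i$, and similarly for its inverse. The two ends of each $\kappa$--side are a definite distance apart. Applying the factors of~\eqref{eqk} in turn shows that $k_i$ is loxodromic, and that the ends of its axis $A_i$ lie within $O(\eps^{20})$ of the ends of $\kappa_i$. Hence $A_i$ stays within $O(\eps^{16})$ of the strand on $\kappa_i$. Let $K_j$ be the closed geodesic obtained in this way from station $j$.

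Suppose that $\beta_i$ is the $k$th side, and use the coordinates given by the frame of $B$ next to its port, so that $B_i=(0,\infty)$. Since $A_{i-1}=b_iA_i$, the axis $A_{i-1}$ runs from a point near $\xi_{i-1}$ to the image under $b_i$ of a point near $\eta_{i+1}$. The numbers $|\xi_{i-1}|$ and $|\eta_{i+1}|^{-1}$ are at least $c\eps^2$, so the errors have negligible effect on arguments. The rotation angle of $b_i$ is also negligible. By~\eqref{eqport}, both ends of $A_{i-1}$, and hence the whole axis, lie in the wedge
\begin{equation}\label{eqwedge}
|\arg x-2\pi k/q|<3/q .
\end{equation}
In particular $A_{i-1}$ misses $B_i$.

Along $A_{i-1}$ the distance to $B_i$ is convex, and the nearest point projection to $B_i$ is monotone. So $A_{i-1}$ meets the $\rho$--neighbourhood of $B_i$ in a single arc. This arc starts next to the cross-bar at $\eta_i$ and ends next to the $b_i$--translate of the cross-bar at $\xi_i$. Its image in $M$, which we call a \emph{long arc}, runs once round $B$ except for the stretch between these two cross-bars. The arcs of $K_j$ between its long arcs are \emph{short arcs}. They follow the strands on the $\kappa$--sides.

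\begin{lem}\label{lemembedded}
The curves $B,K_0,\dots,K_n$ form a geodesic link in $M-W$. The $\rho$--neighbourhood $V$ of $B$ is an embedded solid torus which misses $W$ and meets the $K_j$ exactly in their long arcs.
\end{lem}

\begin{proof}
The curve $B$ and the short arcs lie within $O(\eps^{16})$ of the strands. By Lemma~\ref{lemrelated}, we need only examine lifts which follow related strands.

The two connectors at a port follow the same lift of $B$. A $\kappa$--side and an asymptotic $\beta$--side give an axis and a lift of $B$ which come within $\rho$ along one arc, and this is a lift of a long arc. In station $0$, we read off from~\eqref{eqline} that $\beta_1$, $\beta_2$ and $\beta_*$ are more than $10\rho$ apart, that $\beta_*$ is more than $10\rho$ from both $\kappa$--sides, and that the two $\kappa$--sides are at least $c\eps^2$ apart. By convexity of distance, the same holds for the complete lifts which follow them.

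Thus $V$ is embedded. The short arcs are embedded and disjoint, and meet $V$ only at their ends. None of these sets meets $W$.

Finally, correct the parallel frame along $B$ by a rotation of size $O(\eps^{20})$ so that it closes up. This gives an angular coordinate on $V$. The wedges~\eqref{eqwedge} are disjoint, since $3<\pi$. Each contains one long arc, which is monotone along $B$ and makes less than a full circuit. So the long arcs are embedded and disjoint too.
\end{proof}

\subsection*{The surgery}
Each long arc lies in an annulus which runs from $B$ to $\partial V$, is ruled by radii, and stays in the wedge of the arc. Along the stretch which the arc omits, let the angle of the annulus interpolate linearly between the angles at the two ends of the arc. These annuli meet only along $B$, so they all give the same framing of $B$.

Perform surgery on $B$ with this framing. The annuli extend to disjoint meridian discs of the new solid torus which replaces $V$. Within its disc, each long arc is isotopic, fixing its ends, to an arc of the annulus which goes the other way round, along the omitted stretch. Make all of these isotopies, and call the resulting curves $K_j'$. They again lie in $M-B$. Each new arc lies next to its own station, and no new arc lies along the part of $B$ which follows $\beta_*$.

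Now look at station $0$ in the coordinates $(z,t)$. The curve $K_0'$ lies in the region $|t|\le5$, $|z|\le200$. By Lemma~\ref{lemrelated}, the only other curves in this region are the three arcs of $B$ which follow $\beta_1$, $\beta_2$ and $\beta_*$. The sides of the station are approximately
\[ \beta_1:\ z=0,\qquad \kappa_1:\ z=u_2e^t,\qquad \kappa_2:\ z=e^{-t},\qquad \beta_2:\ z=e^{-t}+u_2e^t. \]
Project to the $(\operatorname{Re}z,t)$--plane. The image of $K_0'$ is a figure eight with one crossing, lying strictly between the images of $\beta_1$ and $\beta_2$. The image of $\beta_*$ is the point $(1/5,1)$, which is inside one lobe. So $K_0'$ bounds a disc which meets $B$ once and misses $W$ and the other $K_j'$.

Frame $K_0$ so that $K_0'$ receives the framing of this disc. Surgery on a knot together with a $0$--framed meridian is trivial, by a diffeomorphism supported near the knot and the disc. So the surgery on $B\cup K_0$ returns $M$, and takes $K_j$ to $K_j'$ for $j\ge1$.

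Now that $B$ has been cancelled, push each new arc of $K_j'$ inside $V$ onto two radii and the stretch of $B$ between them. The result is within $o(\rho)$ of $P_\omega(\rho)$, side by side. By Lemma~\ref{lemrelated}, non-adjacent sides of $P_\omega(\rho)$ are at least $c\rho$ apart, and all its sides are at least $\eps/2$ from $W$. So $P_\omega(\rho)$ is a link, and is isotopic in $M-W$ to $K_1'\cup\dots\cup K_n'$. This proves part (i) of Proposition~\ref{propreal}. Part (ii) follows from~\eqref{eqk}. \qed

\section{Thin polygons have harmless spikes}\label{secspikes}

To apply Proposition~\ref{propreal} we must know the link type of $P_\omega(\rho)$ for arbitrarily small $\rho$, although the spikes wander all over $M$. We show that for thin polygons they can usually be retracted without meeting anything.

\begin{defn}
Let $W$ be a geodesic link. A \emph{scaffold} is a finite disjoint union of embedded piecewise geodesic arcs in $M$, in which consecutive edges meet transversally. Each arc either is a single edge disjoint from $W$, or has at least three edges and meets $W$ exactly at its two ends, at right angles. Each edge carries a pattern, and a frame which is based at a vertex off $W$ and points along the edge.
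\end{defn}

Fix a small $c>0$, and perturb the scaffold by the following independent random choices.
\begin{itemize}
\item Move each vertex off $W$ uniformly within a ball of radius $c$.
\item Move each vertex on $W$ uniformly along an arc of $W$ of length $c$, and then uniformly within a ball of radius $c\delta$.
\item Let each frame follow its edge, and rotate it about the edge through a uniform angle of size at most $c$.
\item Move each vertex of each pattern uniformly within a disc of radius $c$.
\end{itemize}
The frames and patterns, at scale $\delta$, give a random system $\omega$ whose law is absolutely continuous. An \emph{extended edge} is the geodesic segment of length $4\tau$ centred at the frame of an edge and containing that edge.

\begin{lem}\label{lemspikes}
If $\tau$ is large enough and $\delta$ is then small enough, the following hold with probability at least $1/2$.
\begin{itemize}
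\item[(a)] Distinct lifts of extended edges are more than $\sqrt\delta$ from each other and from the lifts of $W$, except for the pairs which correspond to a vertex of the scaffold.
\item[(b)] For all $\rho\le\delta e^{-\tau}$, each cross-bar of $P_\omega(\rho)$ misses $W$, and meets the rest of $P_\omega(\rho)$ only where it joins its two sides.
\end{itemize}
\end{lem}

By (a), the curve $P_\omega(\delta e^{-\tau})$ can be read off from the patterns. If it is a link in $M-W$, then by (b) decreasing $\rho$ is an isotopy in $M-W$.

\begin{proof}
We begin with (b). A cross-bar of length about $\delta e^{-k}$ lies at distance $k+O(1)$ from the frame of its polygon. So if (b) fails for some $\rho\in[\delta e^{-k-1},\delta e^{-k}]$, then one of $O(k)$ pairs of unit segments comes within $C\delta e^{-k}$ in $M$. One segment of the pair lies on a side of that spike. The other lies on $W$, or on some side within distance $k+O(1)$ of its frame.

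For large $k$ this cannot be caused by the lifts which come from the same edge or from a common vertex. Indeed, the other sides of the same pattern are at distance at least a constant times $\min(1,\delta e^k)$ from the cross-bar. The lines of adjacent edges, and the lift of $W$ at an end vertex, cross the line of the edge transversally and then move away from it.

We estimate the remaining lifts using Lemma~\ref{lemapart}. The frame of an edge with both vertices off $W$ has bounded density. For an edge ending on $W$, the direction from its base vertex is spread over a band of width comparable to $\delta$, so its frame has density $O(1/\delta)$. Two adjacent edges have at most one vertex on $W$ between them. Hence the frames of equal or adjacent edges form a $(C/\delta)$--uniform pair, and part (b) of Lemma~\ref{lemapart} applies with $R=O(k)$. The frames of non-adjacent edges are independent and $W$ is fixed, so in these cases part (a) applies. The probability of failure for a given $k$ is therefore at most
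\[ C\delta^{-1}\cdot k\cdot k^2\cdot\delta e^{-k}=Ck^3e^{-k}, \]
with $C$ independent of $\delta$. Choose $\tau$ so that the sum over $k\ge\tau-1$ is less than $1/4$.

For (a), let $\delta\to0$, so that the end vertices lie on $W$. It suffices to show that, almost surely, the complete lines through the edges have no intersections with each other or with $W$ other than at the vertices. The probability of (a) then tends to $1$.

First we show that each such line $\lambda\subset\HH^3$ almost surely misses $\gamma\lambda$, for every $\gamma\ne1$. Fix one vertex $v$ of the edge, taking the vertex on $W$ if there is one. The direction of $\lambda$ at $v$ is then absolutely continuous. In the hyperboloid model, if $\lambda$ has direction $w$ and meets $\gamma\lambda$, then
\[ \det(v,w,\gamma v,\gamma w)=0. \]
If this holds for a set of directions of positive measure, it holds for all $w\in\R^4$. Substitute $\gamma v+hw$ for $w$ and take the term linear in $h$. This gives $\det(v,w,\gamma v,\gamma^2v)=0$ for all $w$. So $v$, $\gamma v$ and $\gamma^2v$ are collinear, and $v$ lies on an axis of $\gamma$. Almost surely this happens only when $v$ lies on a lift of $W$ which $\gamma$ preserves. In that case $\lambda$ and $\gamma\lambda$ are nearly perpendicular to this lift at points a definite distance apart, so they are disjoint when $c$ is small.

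Next take two different edges. One of them has a vertex off $W$ which is not a vertex of the other. Moving this vertex rotates its line freely about its second vertex $v$. The lines through $v$ which meet a fixed line not containing $v$ form a null set. If $v$ is not a vertex of the other edge, then it almost surely lies on no lift of the other line. If it is, then by the previous paragraph it lies on only one lift. So there are almost surely no unexpected intersections. The same argument applies to an edge and the lifts of $W$.
\end{proof}

\section{Every surgery is realised by geodesics}

We first use chains of thin quadrilaterals to change crossings.

\begin{lem}\label{lemchain}
Let $W$ be a geodesic link, and let $D_1,\dots,D_r$ be disjoint discs in $M$, each meeting $W$ transversally in two interior points. Then there is a set $\Omega$ of flat systems, of positive measure, with the following property. For all $\omega\in\Omega$ and all small $\rho$, the curve $P_\omega(\rho)$ is a link in $M-W$, and any surgery on $\bigcup\partial D_j$ is equivalent to a surgery on $P_\omega(\rho)$, by a diffeomorphism which is the identity near $W$.
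\end{lem}

\begin{proof}
Shrink each disc $D$ to a narrow ribbon about an arc joining its two points on $W$. Arrange that the ribbon is perpendicular to $W$ at these points. Call the direction across the ribbon \emph{vertical}.

Approximate the arc by a fine horizontal square wave with geodesic edges $E_1,\dots,E_{4l+1}$. The odd edges run along the arc, and the even edges run across it, alternately to the left and to the right. The edges are so short that the geometry near each corner is nearly Euclidean. These square waves will be our scaffold.

Over each $E_i$ erect a \emph{wall}, a vertical rectangle slightly longer than $E_i$. In units of $\delta$, let it occupy heights $[-\frac12,\frac12]$ if $i$ is odd and $[0,1]$ if $i$ is even. The boundaries $R_i$ of the walls form a chain in which consecutive rings are clasped. The link $W$ pierces the first and last walls once each.

Give the even rings framing $0$. The wall of $R_{2i}$ is pierced once by $R_{2i-1}$, once by $R_{2i+1}$, and by nothing else. A handle slide and a cancellation therefore replace these three rings by a band sum of $R_{2i-1}$ and $R_{2i+1}$, with the band following the wall of $R_{2i}$. Doing this for every $i$ leaves one curve, which bounds a ribbon along the square wave. This ribbon is vertical along the odd edges and gains some number of half twists along each even edge. The pictures at successive even edges are mirror images, so these twists cancel in pairs. The curve is thus isotopic to $\partial D$ in $M-W$. It can be given any framing by adjusting the framing of $R_1$.

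It remains to realise the rings as polygons. Choose the frames so that the real direction is vertical, and use the patterns
\[ (s_1,s_2,u_1,u_2)=\begin{cases}(-\frac12,\ \frac12,\ 0,\ 100)&\text{on odd edges,}\\[2pt] (1,\ 0,\ 0,\ -100)&\text{on even edges.}\end{cases} \]
The angles~\eqref{eqflat} vanish, so the perturbed system of Section~\ref{secspikes} is flat when $c$ and $\delta$ are small.

By~\eqref{eqline}, each truncated quadrilateral projects to a figure eight in the $(\operatorname{Re}z,t)$--plane. Its one crossing is near $t=-\log10$, and the two sides are almost surely disjoint there. Along the edge itself, where $t$ is near $0$, one lobe occupies the heights of the wall. The other lobe lies near height $100$ on odd edges and near height $-100$ on even edges.

Apply Lemma~\ref{lemspikes}. By part (a), different quadrilaterals approach each other or $W$ only at the vertices of the scaffold. So the second lobe is never pierced, and the first is pierced exactly as the wall is. Thus $P_\omega(\delta e^{-\tau})$ is isotopic in $M-W$ to the union of the chains, and by part (b) so is $P_\omega(\rho)$ for all smaller $\rho$. The systems for which this holds have positive probability, and hence positive measure.
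\end{proof}

Crossing changes do not alter homotopy classes, so we also need geodesics which kill the fundamental group.

\begin{lem}\label{lemgenerate}
For any link $W\subset M$ there are geodesic links in $M-W$, with arbitrarily many components, whose components normally generate $\Gamma$.
\end{lem}

\begin{proof}
Choose loxodromic generators $a_1,\dots,a_n$ of $\Gamma$, with $n$ as large as we please. In coordinates where $a_j$ fixes $0$ and $\infty$, consider the polygon of type $a_j$ and size $2$ with
\[ (\xi_1,\eta_1,\xi_2,\eta_2)=(-1,\infty,0,1). \]
Here $\xi_0=0$ and $\eta_3=\infty$, and both angles in the definition of flatness vanish. So the system of these polygons has a neighbourhood $\Omega$ of flat systems. Apply Proposition~\ref{propreal}(ii).
\end{proof}

We can now prove the main result, which we state again in short form.

\begin{mainthm}
There is a geodesic link $L\subset M-Z$ with a surgery turning $(M,Z)$ into $(N,Z')$.
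\end{mainthm}

\begin{proof}
By Lemma~\ref{lemgenerate}, choose a geodesic link $Y\subset M-Z$ which normally generates $\Gamma$, and perform any surgery on it.

The Lickorish--Wallace theorem holds relative to the boundary: two compact connected oriented 3--manifolds with identified boundaries differ by surgery on a link in the interior. Apply this to the exterior of $Z$ in the surgered manifold and the exterior of $Z'$ in $N$, matching meridians. After moving the resulting link off the cores of the first surgery, we have a link $J\subset M-(Z\cup Y)$ such that a surgery on $Y\cup J$ turns $(M,Z)$ into $(N,Z')$.

By Lemma~\ref{lemgenerate} again, there is a geodesic link $Y'\subset M-(Z\cup Y)$ with the same number of components as $J$. Sliding a component of $J$ over a component of $Y$ does not change the result of the surgery. Such slides multiply its class in $\Gamma$ by arbitrary conjugates of the components of $Y$ and their inverses. Since these generate $\Gamma$, we may assume that $J$ is homotopic to $Y'$ in $M$.

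Put $W=Z\cup Y\cup Y'$. The link $Z\cup Y\cup J$ is homotopic to $W$, so it is obtained from $W$ by finitely many crossing changes. Each is effected by $\pm1$ surgery on the boundary of a disc meeting $W$ twice. We can make these discs disjoint by shrinking them to narrow ribbons. Hence a surgery on $Y\cup Y'\cup\bigcup\partial D_j$ turns $(M,Z)$ into $(N,Z')$, for suitable discs $D_j$ as in Lemma~\ref{lemchain}.

Take $\Omega$ from Lemma~\ref{lemchain}, shrinking it so that ``small $\rho$'' is uniform on $\Omega$, and apply Proposition~\ref{propreal}. We obtain a geodesic link $B\cup K_0\cup\dots\cup K_n$ in $M-W$. It has a surgery which is equivalent, relative to $W$, to the required surgery on $P_\omega(\rho)$, and so to the required surgery on $\bigcup\partial D_j$. Thus
\[ L=Y\cup Y'\cup B\cup K_0\cup\dots\cup K_n \]
is the geodesic link we want.
\end{proof}

For a link contained in a ball no chains are needed, and two extra components suffice.

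\begin{prop}\label{proplocal}
Let $W$ be a geodesic link, and let $J$ be a link with $n\ge0$ components in a ball in $M-W$. Then there is a geodesic link $B\cup K_0\cup\dots\cup K_n$ in $M-W$ such that a surgery on $B\cup K_0$ gives $M$ again, fixing $W$ and carrying $K_1\cup\dots\cup K_n$ to $J$.
\end{prop}

\begin{proof}
Every link has an arc presentation~\cite{cro}: it can be placed in finitely many half-planes bounded by a common line, with one arc in each. Take this line to be the real axis in $\C\times\{0\}$, and let the half-planes pass through points of the imaginary axis in $\C\times\{1\}$. Draw each arc as two segments meeting at such a point. This presents $J$ as an embedded pattern with all $s_i$ real and all $u_i$ imaginary.

To make the pattern flat, we replace each $\beta$--side by three sides. Let $q$ be the value for the resulting pattern, and put $\alpha=1/(2q)$. For small $h>0$ set
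\[ s_i'=s_i+he^{\sqrt{-1}\,\alpha}(u_{i+1}-u_i),\qquad u_i'=u_i+he^{\sqrt{-1}\,\alpha}(s_{i-1}-s_i). \]
Replace the side from $u_i$ to $s_i$ by the path $u_i,s_i',u_i',s_i$, whose first and last segments are the new $\beta$--sides. Their angles~\eqref{eqflat} are $\alpha+O(h)$, which is less than $1/q$.

The new path is obtained from the old side by moving across the triangles $u_iu_i's_i$ and $u_is_i'u_i'$. At height $y$, measured from the old side, these consist of the points
\[ x(u_i'-u_i)\qquad\text{and}\qquad (1-y)(s_i'-s_i)+x(u_i'-u_i),\qquad 0\le x\le y. \]
The two neighbouring sides are at $(1-y)(s_{i-1}-s_i)$ and $y(u_{i+1}-u_i)$. Since $\alpha\ne0$, for small $h$ they meet the triangles only at the common vertices. All other sides are a definite distance away. So the new pattern is still isotopic to $J$.

Place this pattern on a scaffold with one edge, and take $c$ small. Lemma~\ref{lemspikes} gives a set of flat systems, of positive measure, for which $P_\omega(\rho)$ is isotopic to $J$ in $M-W$ for all small $\rho$. Now apply Proposition~\ref{propreal}.
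\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnumber}]
By Theorem~\ref{thmmain}, fix a geodesic link $W\subset M$, with $w$ components, which has a surgery giving $S^3$. Any link in $S^3$ can be isotoped into a ball which misses the cores of this surgery, and so into a ball in $M-W$. Proposition~\ref{proplocal} therefore gives
\[ s_{\rm geo}(M,N)\le w+2+s(S^3,N). \]
Since $s(S^3,N)\le w+s(M,N)$, we may take $c(M)=2w+2$.
\end{proof}

The case $n=0$ of Proposition~\ref{proplocal} shows that every finite volume orientable hyperbolic 3--manifold contains a two-component geodesic link with a surgery, non-trivial on both components, which gives the manifold back.

Two natural strengthenings are not proved here. We do not know whether Proposition~\ref{proplocal} holds for links which are not contained in a ball; this would give $c(M)=2$ for every $M$. Also, when $N$ is hyperbolic, we have no control over the cores of the surgery in $N$. It remains open whether any two closed orientable hyperbolic 3--manifolds contain geodesic links with homeomorphic complements.

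\end{document}
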